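\documentclass[a4paper,leqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\stress}{\boldsymbol{\sigma}}
\newcommand{\strain}{\boldsymbol{\epsilon}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Viscous alternate minimization in phase field fracture: an elementary convergence proof}
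\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Almi's convergence theorems for an alternate minimization scheme in planar phase field fracture, with tension--compression splitting, $L^2$-viscosity, and irreversibility imposed only between time steps. The discrete solutions converge to viscous evolutions, and these converge, after reparametrization, to a vanishing viscosity evolution. All the a priori bounds in time come from one telescoping inequality, which also bounds the slope of the energy uniformly as the viscosity vanishes. The proof uses no Gronwall lemma, no discrete energy inequality, and no $W^{1,r}$ regularity theory.
\end{abstract}

\maketitle

{\small\noindent\textbf{MSC 2010:} 35Q74, 49J45, 74R05, 74R10.}

\section{Introduction}

Following Bourdin, Francfort, and Marigo~\cite{BFM}, a brittle crack in an elastic body $\Om$ is often described by a \emph{phase field} $z\colon\Om\to[0,1]$, equal to $1$ on sound material and to $0$ on the crack. It is coupled with the displacement $u$ through an energy of Ambrosio--Tortorelli type~\cite{AT},
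\begin{equation}\label{e.F}
\F(u,z):=\int_\Om W(z,\strain(u))+\tfrac12|\nabla z|^2+f(z)\di x\,,
\end{equation}
where $\strain(u)$ is the symmetric part of $\nabla u$. In the model of~\cite{AMM,CCF}, which we adopt, the phase field weakens the response to tension and shear but not the response to compression. The functional $\F$ is convex in each variable but not in the pair, so its critical points are usually computed by \emph{alternate minimization}.

For the evolution problem, solutions based on global minimality were constructed in~\cite{Giacomini}. The vanishing viscosity method~\cite{EM,MRS}, which leads to evolutions of critical points, was applied to damage and fracture in~\cite{KRZ,CL,Negri}. Time-continuous limits of alternate minimization were identified in~\cite{KN,AN} when $z$ must decrease at every inner iteration, in~\cite{ABN} when irreversibility is enforced by truncation, and in~\cite{BRKM} in combination with a local minimization scheme. See also~\cite{MN} for the relation between such limits and Griffith's criterion.

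In computations it is common to constrain $z$ only by its value at the previous time step. Almi~\cite{Almi} analyzed this choice in dimension two. Given a viscosity $\delta>0$, a time step $\tau=T/k$, and a boundary datum $g$, his scheme alternates at time $i\tau$ between
\begin{align}
u_{i,j}&:=\argmin\,\{\F(u,z_{i,j-1}):\ u\in H^1(\Om;\R^2),\ u=g(i\tau)\text{ on }\partial_D\Om\}\,,\label{e.minu}\\
z_{i,j}&:=\argmin\,\{\F(u_{i,j},z)+\tfrac{\delta}{2\tau}\|z-z_{i-1}\|_2^2:\ z\in H^1(\Om),\ z\le z_{i-1}\}\,.\label{e.minz}
\end{align}
He proved that the discrete solutions converge to a viscous evolution as $k\to\infty$, and that the viscous evolutions, parametrized by arc length, converge to a vanishing viscosity evolution as $\delta\to0$ \cite[Theorems~4.1 and~4.2]{Almi}.

The proof in~\cite{Almi} starts from the $W^{1,r}$ theory of nonlinear elasticity with mixed boundary conditions~\cite{HMW}, on which \cite{KRZ,KN,AN,BRKM} also rest. It continues with two separate a priori estimates. The first comes from Gronwall's lemma and is exponential in $1/\delta$. The second, the arc length bound, comes from a weighted discrete Gronwall lemma of~\cite{KRZ} and a computation of~\cite{CL}, and requires $\tau\le\delta$. The limits are then taken in a discrete energy inequality and in the viscous energy balance, with the help of Balder's lower semicontinuity theorem~\cite{Balder}.

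The purpose of this note is to prove both theorems, under the same hypotheses, by a shorter route. Three observations make this possible.

First, the only regularity of the equilibrium displacement that matters is the inequality
\begin{equation}\label{e.intro}
\|\varphi\nabla u\|_2\le\eps\|\varphi\|_{H^1}+C_\eps\|\varphi\|_1\,.
\end{equation}
In the plane it follows from hole filling (Lemma~\ref{l.weight}). The dependence of $u$ on $z$ is then controlled by the usual $H^1$ estimate.

Second, let $\dot z_i$ be the discrete velocity and $N_i:=(1+\|\dot z_i\|_2^2)^{1/2}$. The difference of two consecutive Euler--Lagrange conditions, divided by $N_i$, telescopes. One summation bounds the arc length, the $H^1$-norm in time, and the slope, for all $\tau$ and $\delta$ (Lemma~\ref{l.apriori}).

Third, the energy balance need not be passed to the limit. It is enough to show that the limit curve moves in a direction of steepest descent, and to apply the chain rule afterwards. The power of the boundary datum therefore never enters a limit passage. Since the slope is bounded, dominated convergence replaces Balder's theorem.

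Several ingredients are borrowed. Eliminating $u$, subtracting consecutive Euler--Lagrange conditions, and interpolating down to the $L^1$-norm is the strategy of~\cite{KRZ,Almi}. The normalization by $(1+\|\dot z\|_2^2)^{1/2}$ goes back, to our knowledge, to the time-continuous estimates of Mielke and Zelik~\cite{MZ} and their adaptation in~\cite{KRZ}; here it is applied directly to the discrete scheme. Variation bounds by direct summation were obtained for semilinear systems in~\cite{KZ}. Hole filling is due to Widman~\cite{Widman}, and the step from Morrey decay to~\eqref{e.intro} is a simple case of Adams' trace inequality~\cite{Adams}. Identifying a gradient flow through one integral inequality is De Giorgi's method~\cite{AGS}. None of these works is needed to follow the proofs, which use only textbook facts such as the Korn, Poincar\'e, and trace inequalities and Rellich's theorem.

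Section~\ref{s.setting} contains the definitions and the preliminary lemmas, Section~\ref{s.scheme} the analysis of the scheme, and Section~\ref{s.evolution} the two theorems.

\section{Notation, model, and preliminary lemmas}\label{s.setting}

Let $\Om\subset\R^2$ be a bounded open set with Lipschitz boundary. Let $\partial_D\Om\subseteq\partial\Om$ be regular in the sense of Gr\"oger~\cite{Groger}. This means that every $x\in\partial\Om$ has a neighborhood $O$ and a bi-Lipschitz map $\Phi$ of $O$ onto the unit disc $B$ such that $\Phi(x)=0$, $\Phi(O\cap\Om)=B\cap\{y_2<0\}$, and $\Sigma:=\Phi(O\cap\partial_D\Om)$ is empty, a horizontal radius, or the horizontal diameter. Each component of $\Om$ is understood to carry a part of $\partial_D\Om$ of positive length, as is needed for~\eqref{e.minu} to have a unique solution. Hence Korn's inequality $\|w\|_{H^1}\le C\|\strain(w)\|_2$ holds on
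\[
H^1_D:=\{w\in H^1(\Om;\R^2):\ w=0\text{ on }\partial_D\Om\}\,.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Om)$, and $\Z:=H^1(\Om;[0,1])$.

For a symmetric $2\times2$ matrix $\EE$ let $\EE_d:=\EE-\frac12(\tr\EE)\mathbf I$. Given $\mu,\kappa>0$, the elastic energy density is
\[
W(z,\EE):=h(z)\Psi(\EE)+\tfrac\kappa2(\tr\EE)_-^2\,,\qquad \Psi(\EE):=\mu|\EE_d|^2+\tfrac\kappa2(\tr\EE)_+^2\,.
\]
The functions $h,f\in C^{1,1}_{loc}(\R)$ are convex, with $h\ge h(0)>0$ and $f\ge f(1)\ge0$. The energy $\F$ is given by~\eqref{e.F}. (In~\cite{Almi}, $W$ and $f$ carry a factor $\frac12$, which we absorb in $\mu$, $\kappa$, and $f$. The strong convexity of $f$ assumed there is not needed.) The explicit form of $W$ shows that the stress $\stress:=\partial_{\EE}W$ satisfies $\stress(z,0)=0$ and, for $z,z'\in[0,1]$,
\begin{equation}\label{e.stress}
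\begin{gathered}
(\stress(z,\EE)-\stress(z,\EE')):(\EE-\EE')\ge c|\EE-\EE'|^2\,,\\
|\stress(z,\EE)-\stress(z',\EE')|\le C\big(|\EE-\EE'|+|z-z'||\EE|\big)\,.
\end{gathered}
\end{equation}
We set $\PP(u,z,w):=\partial_u\F(u,z)[w]=\int_\Om\stress(z,\strain(u)):\strain(w)\di x$.

Throughout the paper we fix $T>0$, $p\in(2,+\infty)$, and $g\in H^1([0,T];W^{1,p}(\Om;\R^2))$. For $t\in[0,T]$ and $z\in\Z$, let $U(t,z)$ be the unique minimizer of $\F(\cdot,z)$ on $g(t)+H^1_D$. Comparison with $g(t)$ and minimality give
\begin{equation}\label{e.U}
\|U(t,z)\|_{H^1}\le C\,,\qquad \PP(U(t,z),z,w)=0\quad\text{for every }w\in H^1_D\,.
\end{equation}
The initial data satisfy
\begin{equation}\label{e.initial}
z_0\in\Z\,,\qquad u_0=U(0,z_0)\,,\qquad z_0\in\argmin\,\{\F(u_0,z):\ z\in H^1(\Om),\ z\le z_0\}\,.
\end{equation}
The constants $c,C>0$ depend only on the data above, and never on $t$, $z$, $k$, or $\delta$.

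The next three definitions are those of~\cite{Almi}.

\begin{definition}\label{d.slope}
For $u\in H^1(\Om;\R^2)$ and $z\in H^1(\Om)\cap L^\infty(\Om)$, the \emph{unilateral slope} is
\[
|\partial_z^-\F|(u,z):=\limsup_{v\to z}\frac{[\F(u,z)-\F(u,v)]_+}{\|z-v\|_2}\,,
\]
where $v\to z$ in $L^2(\Om)$ with $v\in H^1(\Om)\cap L^\infty(\Om)$ and $v\le z$.
\end{definition}

\begin{definition}\label{d.viscous}
Let $\delta>0$. A pair $(u_\delta,z_\delta)$ is a \emph{viscous evolution} if:
\begin{itemize}
\item[$(a)$] $u_\delta\in C([0,T];H^1(\Om;\R^2))$, $z_\delta\in H^1([0,T];H^1(\Om))$, and $(u_\delta(0),z_\delta(0))=(u_0,z_0)$;
\item[$(b)$] $z_\delta$ is non-increasing in time and takes values in $\Z$;
\item[$(c)$] $u_\delta(t)=U(t,z_\delta(t))$ for every $t\in[0,T]$;
\item[$(d)$] $\F(u_\delta,z_\delta)$ is absolutely continuous and, a.e.\ in $[0,T]$,
\[
\tfrac{\mathrm d}{\mathrm dt}\F(u_\delta,z_\delta)=-\tfrac\delta2\|\dot z_\delta\|_2^2-\tfrac1{2\delta}|\partial_z^-\F|^2(u_\delta,z_\delta)+\PP(u_\delta,z_\delta,\dot g)\,.
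\]
\end{itemize}
\end{definition}

\begin{definition}\label{d.vanishing}
A triple $(t,u,z)$ defined on $[0,S]$ is a \emph{vanishing viscosity evolution} if:
\begin{itemize}
\item[$(a)$] $t\in W^{1,\infty}(0,S)$ takes values in $[0,T]$, $u\in C([0,S];H^1(\Om;\R^2))$, $z\in W^{1,\infty}([0,S];H^1(\Om))$, $t(0)=0$, $t(S)=T$, and $(u(0),z(0))=(u_0,z_0)$;
\item[$(b)$] $z$ is non-increasing in $s$ and takes values in $\Z$;
\item[$(c)$] $t'+\|z'\|_{H^1}\le1$ a.e.\ in $[0,S]$;
\item[$(d)$] $u(s)=U(t(s),z(s))$ for every $s\in[0,S]$;
\item[$(e)$] $\F(u,z)$ is absolutely continuous and, a.e.\ in $[0,S]$,
\[
\tfrac{\mathrm d}{\mathrm ds}\F(u,z)=-|\partial_z^-\F|(u,z)\,\|z'\|_2+\PP(u,z,\dot g(t))\,t'\,.
\]
\end{itemize}
As usual, the last product is $0$ where $t'=0$.
\end{definition}

We shall measure variations of the phase field in the weighted norm
\[
\wn{\varphi}:=\sup\big\{\|(1+|\nabla U(t,z)|)\,\varphi\|_2:\ t\in[0,T],\ z\in\Z\big\}\,.
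\]
The following lemma is the only place where the dimension and the condition $p>2$ are used.

\begin{lemma}\label{l.weight}
For every $\eps>0$ there is $C_\eps>0$ such that $\wn{\varphi}\le\eps\|\varphi\|_{H^1}+C_\eps\|\varphi\|_1$ for every $\varphi\in H^1(\Om)$.
\end{lemma}

\begin{proof}
Fix $t$ and $z$, and write $u=U(t,z)$, $g=g(t)$, and $v=u-g\in H^1_D$.

\emph{Step 1: Caccioppoli inequality.} Let $\eta$ be a Lipschitz function and let $a\in\R^2$, with $a\eta=0$ on $\partial_D\Om$. Set $X:=\|(v-a)\otimes\nabla\eta\|_2+\|\eta\nabla g\|_2$. Testing~\eqref{e.U} with $\eta^2(v-a)$ and using~\eqref{e.stress}, we get $c\|\eta\strain(u)\|_2^2\le C\|\eta\strain(u)\|_2X$. Korn's inequality for $\eta(v-a)\in H^1_D$ then gives
\begin{equation}\label{e.cacc}
\|\eta\nabla v\|_2\le C\big(\|(v-a)\otimes\nabla\eta\|_2+\|\eta\nabla g\|_2\big)\,.
\end{equation}

We transfer this to the disc. Around a boundary point take the chart $\Phi$ and, for a function $w$ on $\Om$, let $\hat w(y):=w(\Phi^{-1}(y_1,-|y_2|))$ for $y\in B$. Around an interior point let $\Phi$ map a small disc affinely onto $B$, and put $\hat w:=w\circ\Phi^{-1}$ and $\Sigma:=\emptyset$. Inequality~\eqref{e.cacc} holds on $B$ for $\hat v$ and $\hat g$, whenever $\eta$ has compact support in $B$ and $a\eta=0$ on $\Sigma$. In a boundary chart this follows by applying~\eqref{e.cacc} to the pull-backs of $\eta$ and of its mirror image. Finitely many of the sets $\Phi^{-1}(B_{1/2})$ cover $\overline\Om$, so it suffices to estimate
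\[
\int_{B_{1/2}}m\,\hat\varphi^2\di x\,,\qquad\text{where }m:=1+|\nabla\hat v|^2+|\nabla\hat g|^2\,.
\]

\emph{Step 2: hole filling.} Fix $|y|\le\frac34$ and let $e(r):=\int_{B_r(y)}m\di x$ for $r\le\frac14$. For $r\le\frac1{12}$ choose $\eta$ equal to $1$ on $B_r(y)$ and to $0$ outside $B_{2r}(y)$, with $|\nabla\eta|\le1/r$. Let $R:=B_{3r}(y)\setminus B_r(y)$. If $\Sigma$ does not meet $B_{2r}(y)$, let $a$ be the mean of $\hat v$ over $R$. Otherwise let $a:=0$; since $\Sigma$ reaches $\partial B$, the trace of $\hat v$ then vanishes on a segment of length $r$ in $R$. In both cases Poincar\'e's inequality gives
\[
\int_R|\hat v-a|^2\di x\le Cr^2\int_R|\nabla\hat v|^2\di x\,.
\]
(In the second case, scale to $r=1$ and apply the trace inequality on the segment to $\hat v$ minus its mean. This bounds the mean by $C\|\nabla\hat v\|_{L^2(R)}$, uniformly in the position of the segment.)

By H\"older's inequality, $\int_{B_{2r}(y)}(1+|\nabla\hat g|^2)\di x\le Cr^\beta$ with $\beta:=2-4/p>0$. Hence~\eqref{e.cacc} yields $e(r)\le C_0(e(3r)-e(r)+r^\beta)$, and so
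\[
e(r)\le\theta\,e(3r)+r^\beta\,,\qquad\theta:=\tfrac{C_0}{1+C_0}<1\,.
\]
Choose $\alpha\in(0,\beta]$ with $3^\alpha\theta<1$. The function $q(r):=r^{-\alpha}e(r)$ is bounded on $[\frac1{12},\frac14]$ by~\eqref{e.U}, and it satisfies $q(r)\le3^\alpha\theta\,q(3r)+1$ for $r\le\frac1{12}$. By iteration,
\begin{equation}\label{e.morrey}
\int_{B_r(y)}m\di x\le Cr^\alpha\qquad\text{for }|y|\le\tfrac34\text{ and }r\le\tfrac14\,.
\end{equation}

\emph{Step 3: averaging.} For $x\in B_{1/2}$ and $r\le\frac14$ let $\varphi_r(x)$ be the mean of $\hat\varphi$ over $B_r(x)$. In the plane, Poincar\'e's inequality gives $|\varphi_{r/2}(x)-\varphi_r(x)|^2\le C\int_{B_r(x)}|\nabla\hat\varphi|^2\di y$. By Fubini's theorem and~\eqref{e.morrey},
\[
\int_{B_{1/2}}m\,|\varphi_{r/2}-\varphi_r|^2\di x\le Cr^\alpha\|\nabla\varphi\|_2^2\,.
\]
We sum the square roots of these inequalities over the radii $r,r/2,r/4,\dots$. Since $\varphi_{2^{-n}r}\to\hat\varphi$ a.e.\ and $|\varphi_r|\le Cr^{-2}\|\varphi\|_1$, Fatou's lemma gives
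\[
\Big(\int_{B_{1/2}}m\,\hat\varphi^2\di x\Big)^{1/2}\le Cr^{\alpha/2}\|\nabla\varphi\|_2+Cr^{-2}\|\varphi\|_1\,.
\]
It remains to take $r$ small.
\end{proof}

We can now eliminate the displacement. For $t\in[0,T]$ and $z\in\Z$ define
\begin{gather*}
b(t,z):=h'(z)\Psi(\strain(U(t,z)))+f'(z)\,,\qquad \A(t,z)[\varphi]:=\int_\Om\nabla z\cdot\nabla\varphi+b(t,z)\varphi\di x\,,\\
\Lambda(t,z):=|\partial_z^-\F|(U(t,z),z)\,.
\end{gather*}
For bounded $\varphi\in H^1(\Om)$ we have $\A(t,z)[\varphi]=\partial_z\F(U(t,z),z)[\varphi]$. Moreover, $\int_\Om|b(t,z)\varphi|\di x\le C\wn{\varphi}$ by~\eqref{e.U}. By Lemma~\ref{l.weight}, $b(t,z)$ is therefore bounded in $H^1(\Om)'$, uniformly in $(t,z)$, and $\A(t,z)\in H^1(\Om)'$.

\begin{lemma}\label{l.lip}
For $i=1,2$ let $(t_i,z_i)\in[0,T]\times\Z$, $u_i:=U(t_i,z_i)$, $b_i:=b(t_i,z_i)$, and $g_i:=g(t_i)$. Set $d:=\|g_1-g_2\|_{H^1}+\wn{z_1-z_2}$. Then, for every $\varphi\in H^1(\Om)$,
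\[
\|u_1-u_2\|_{H^1}\le Cd\,,\qquad\int_\Om|b_1-b_2||\varphi|\di x\le Cd\,\wn{\varphi}\,.
\]
\end{lemma}

\begin{proof}
Test the equations~\eqref{e.U} for $u_1$ and $u_2$ with $u_1-u_2-(g_1-g_2)\in H^1_D$ and subtract. Since $\|(z_1-z_2)\nabla u_1\|_2\le d$, \eqref{e.stress} gives $c\|\strain(u_1-u_2)\|_2^2\le Cd\,(\|\strain(u_1-u_2)\|_2+d)$. The first estimate follows by Korn's inequality. The second follows from the first, the Cauchy--Schwarz inequality, and the pointwise bound
\[
|b_1-b_2|\le C(1+|\nabla u_1|^2)|z_1-z_2|+C(|\nabla u_1|+|\nabla u_2|)|\nabla(u_1-u_2)|\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.slope}
For $(t,z)\in[0,T]\times\Z$ we have
\begin{equation}\label{e.slope}
\Lambda(t,z)=\sup\,\{-\A(t,z)[\varphi]:\ \varphi\in H^1(\Om),\ \varphi\le0,\ \|\varphi\|_2\le1\}\,.
\end{equation}
If $t_n\to t$ and $z_n\weakto z$ in $H^1(\Om)$, with $z_n\in\Z$, then
\[
U(t_n,z_n)\to U(t,z)\text{ in }H^1(\Om;\R^2)\,,\quad b(t_n,z_n)\to b(t,z)\text{ in }H^1(\Om)'\,,\quad\Lambda(t,z)\le\liminf_{n\to\infty}\Lambda(t_n,z_n)\,.
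\]
\end{lemma}

\begin{proof}
Let $u=U(t,z)$ and let $\varphi\le0$ be bounded. By convexity, the quotient $(\F(u,z)-\F(u,z+\lambda\varphi))/\lambda$ increases to $-\A(t,z)[\varphi]$ as $\lambda\downarrow0$. This proves~\eqref{e.slope} with the supremum restricted to bounded $\varphi$, and truncation removes the restriction.

Rellich's theorem and Lemma~\ref{l.weight} give $\wn{z_n-z}\to0$, so the two convergences follow from Lemma~\ref{l.lip}. In particular $\A(t_n,z_n)[\varphi]\to\A(t,z)[\varphi]$ for each $\varphi$, and~\eqref{e.slope} gives the last inequality.
\end{proof}

The last two lemmas concern curves. The first is the chain rule.

\begin{lemma}\label{l.chain}
Let $t\colon[0,L]\to[0,T]$ be Lipschitz and non-decreasing, let $z\in H^1([0,L];H^1(\Om))$ take values in $\Z$, and let $u:=U(t,z)$. Then $u$ and $\F(u,z)$ are absolutely continuous, and
\[
(\F(u,z))'=\A(t,z)[z']+\PP(u,z,\dot g(t))\,t'\qquad\text{a.e.\ in }[0,L]\,.
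\]
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{l.lip}, let $D:=\|g_1-g_2\|_{H^1}+\|z_1-z_2\|_{H^1}$, so that $d\le CD$. Taylor's formula gives
\begin{align*}
\F(u_1,z_2)-\F(u_1,z_1)&=\A(t_1,z_1)[z_2-z_1]+O(D^2)\,,\\
\F(u_2,z_2)-\F(u_1,z_2)&=\PP(u_2,z_2,u_2-u_1)+O(D^2)=\PP(u_1,z_1,g_2-g_1)+O(D^2)\,.
\end{align*}
In the last equality we used~\eqref{e.U} to replace $u_2-u_1$ with $g_2-g_1$, and then~\eqref{e.stress}. Since $t$ is monotone and Lipschitz, $g\circ t$ is absolutely continuous with derivative $\dot g(t)t'$. Lemma~\ref{l.lip} and the sum of the two identities show that $u$ and $\F(u,z)$ are absolutely continuous. The same sum gives the stated derivative wherever $g\circ t$ and $z$ are differentiable.
\end{proof}

\begin{lemma}\label{l.work}
Let $z_n\weakto z$ in $H^1([0,L];H^1(\Om))$ with $z_n(0)=z_0$. Let $(t_n,\bar z_n)\colon[0,L]\to[0,T]\times\Z$ be measurable, with $t_n\to t$ pointwise and $\|\bar z_n-z_n\|_{H^1}\to0$ uniformly. Then $\bar z_n(s)\weakto z(s)$ in $H^1(\Om)$ for every $s$, and
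\[
\int_0^L\A(t,z)[z']\di s\le\liminf_{n\to\infty}\int_0^L\A(t_n,\bar z_n)[z_n']\di s\,.
\]
\end{lemma}

\begin{proof}
The first claim holds because evaluation at $s$ is a bounded linear map. Next,
\[
\int_0^L\A(t_n,\bar z_n)[z_n']\di s=\tfrac12\|\nabla z_n(L)\|_2^2-\tfrac12\|\nabla z_0\|_2^2+\int_0^L\!\!\int_\Om b(t_n,\bar z_n)z_n'\di x\di s+o(1)\,,
\]
and the same identity holds for $(t,z)$ without the error term. The first term on the right is weakly lower semicontinuous. The last integral converges, because $b(t_n,\bar z_n)\to b(t,z)$ strongly in $L^2([0,L];H^1(\Om)')$ by Lemma~\ref{l.slope} and dominated convergence.
\end{proof}

\section{The alternating scheme and its a priori estimates}\label{s.scheme}

Fix $\delta>0$ and $k\ge1$, and let $\tau:=T/k$. Suppose that $z_{i-1}\in\Z$ is known for some $i\in\{1,\dots,k\}$. Starting from $z_{i,0}:=z_{i-1}$, we define $(u_{i,j},z_{i,j})$ for $j\ge1$ by~\eqref{e.minu}--\eqref{e.minz}.

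\begin{proposition}\label{p.inner}
The iterates are well defined, and $(z_{i,j})_j$ is a sequence in $\Z$ that is bounded in $H^1(\Om)$. If $z_{i,j}\weakto z_i$ in $H^1(\Om)$ along a subsequence, then $u_{i,j}\to u_i:=U(i\tau,z_i)$ in $H^1(\Om;\R^2)$ along the same subsequence, and
\begin{equation}\label{e.fixed}
z_i=\argmin\,\{\F(u_i,z)+\tfrac\delta{2\tau}\|z-z_{i-1}\|_2^2:\ z\in H^1(\Om),\ z\le z_{i-1}\}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $G(u,z):=\F(u,z)+\frac\delta{2\tau}\|z-z_{i-1}\|_2^2$. Since $h$ and $f$ are non-increasing on $(-\infty,0]$, replacing $z$ with $z_+$ does not increase $G$. It therefore suffices to minimize over $K:=\{z\in\Z:z\le z_{i-1}\}$. On $K$ the functional $G(u,\cdot)$ is continuous, coercive, and strongly convex with respect to the $L^2$-norm. So the iterates are well defined and, for $j\ge2$,
\[
G(u_{i,j},z_{i,j})+\tfrac\delta{2\tau}\|z_{i,j}-z_{i,j-1}\|_2^2\le G(u_{i,j},z_{i,j-1})\le G(u_{i,j-1},z_{i,j-1})\,.
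\]
It follows that $z_{i,j}$ is bounded in $H^1(\Om)$ and that $\|z_{i,j}-z_{i,j-1}\|_2\to0$. Along the subsequence we thus also have $z_{i,j-1}\weakto z_i$, and $u_{i,j}=U(i\tau,z_{i,j-1})\to u_i$ by Lemma~\ref{l.slope}. Consequently $G(u_{i,j},\cdot)\to G(u_i,\cdot)$ uniformly on $K$. Since $G(u_i,\cdot)$ is weakly lower semicontinuous on $K$, the minimality of $z_{i,j}$ passes to the limit.
\end{proof}

As in~\cite{Almi}, the state at time $i\tau$ is any limit point $(u_i,z_i)$ of this kind. Let $\dot z_i:=(z_i-z_{i-1})/\tau\le0$ for $i\ge1$, let $\dot z_0:=0$, and let $\A_i:=\A(i\tau,z_i)$. In~\eqref{e.fixed} we may vary $z_i$ in any bounded direction $\varphi\le0$, and in both directions $\pm\dot z_i$. After a truncation of $\varphi$, this gives
\begin{equation}\label{e.EL}
\A_i[\varphi]+\delta(\dot z_i,\varphi)\ge0\quad\text{for every }\varphi\in H^1(\Om)\text{ with }\varphi\le0\,,\qquad\A_i[\dot z_i]+\delta\|\dot z_i\|_2^2=0\,.
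\end{equation}
By~\eqref{e.initial}, these conditions hold for $i=0$ as well. In view of~\eqref{e.slope}, they imply
\begin{equation}\label{e.discrete}
\Lambda(i\tau,z_i)=\delta\|\dot z_i\|_2\,,\qquad\A_i[\dot z_i]+\tfrac\delta2\|\dot z_i\|_2^2+\tfrac1{2\delta}\Lambda^2(i\tau,z_i)=0\,.
\end{equation}

\begin{lemma}\label{l.apriori}
There is a constant $M$, independent of $k$ and $\delta$, such that
\[
\max_{0\le i\le k}\Lambda(i\tau,z_i)\le M+\delta\,,\qquad\sum_{i=1}^k\tau\|\dot z_i\|_{H^1}\le T+M\,,\qquad\sum_{i=1}^k\tau\|\dot z_i\|_{H^1}^2\le M\Big(1+\frac M\delta\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $i\ge1$ and $\gamma_i:=\|g(i\tau)-g((i-1)\tau)\|_{H^1}/\tau$. Take $\varphi=\dot z_i$ in the inequality of~\eqref{e.EL} at step $i-1$, and subtract it from the equality at step $i$. We obtain $\delta(\dot z_i-\dot z_{i-1},\dot z_i)+(\A_i-\A_{i-1})[\dot z_i]\le0$. By Lemma~\ref{l.lip},
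\[
(\A_i-\A_{i-1})[\dot z_i]\ge\tau\|\nabla\dot z_i\|_2^2-C\tau(\gamma_i+\wn{\dot z_i})\wn{\dot z_i}\ge\tau\|\dot z_i\|_{H^1}^2-C\tau\big(\gamma_i^2+\wn{\dot z_i}^2\big)\,.
\]
Lemma~\ref{l.weight}, with $\eps$ small, now yields
\begin{equation}\label{e.diff}
\delta(\dot z_i-\dot z_{i-1},\dot z_i)+\tfrac\tau2\|\dot z_i\|_{H^1}^2\le C\tau\big(\gamma_i^2+\|\dot z_i\|_1^2\big)\,.
\end{equation}

Set $N_i:=(1+\|\dot z_i\|_2^2)^{1/2}$, so that $N_i\ge N_0=1$ and $\|\dot z_i\|_1\le CN_i$. The Cauchy--Schwarz inequality in $\R\times L^2(\Om)$ reads $1+(\dot z_{i-1},\dot z_i)\le N_{i-1}N_i$. Equivalently, $(\dot z_i-\dot z_{i-1},\dot z_i)\ge N_i(N_i-N_{i-1})$. Dividing~\eqref{e.diff} by $N_i$, we get
\[
\delta(N_i-N_{i-1})+\frac\tau2\,\frac{\|\dot z_i\|_{H^1}^2}{N_i}\le C\tau\big(\gamma_i^2+\|\dot z_i\|_1\big)\,.
\]
Now $\sum_i\tau\gamma_i^2\le\int_0^T\|\dot g\|_{H^1}^2\di t$, and irreversibility gives $\sum_i\tau\|\dot z_i\|_1=\int_\Om(z_0-z_k)\di x\le|\Om|$. Summing over $i$, we find a constant $M$, depending only on the data, such that
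\[
\delta(N_n-1)\le M\quad\text{for }n=0,\dots,k\,,\qquad\sum_{i=1}^k\tau\,\frac{\|\dot z_i\|_{H^1}^2}{N_i}\le M\,.
\]
The first assertion follows from~\eqref{e.discrete}, and the third from $N_i\le1+M/\delta$. For the second, note that $N_i\le1+\|\dot z_i\|_{H^1}$ and that $x\le1+x^2/(1+x)$ for $x\ge0$.
\end{proof}

We denote by $z_k^\delta\colon[0,T]\to\Z$ the piecewise affine interpolant of the values $z_i$. The piecewise constant interpolants are
\begin{align*}
(t_k,\bar u_k^\delta,\bar z_k^\delta)(t)&:=(i\tau,u_i,z_i)\quad\text{for }t\in((i-1)\tau,i\tau]\cap[0,T]\,,\\
(\underline u_k^\delta,\underline z_k^\delta)(t)&:=(u_i,z_i)\quad\text{for }t\in[i\tau,(i+1)\tau)\cap[0,T]\,.
\end{align*}

\section{Viscous evolutions and their quasistatic limit}\label{s.evolution}

We first let $k\to\infty$ with $\delta$ fixed.

\begin{theorem}\label{t.viscous}
Assume~\eqref{e.initial} and let $\delta>0$. There is a viscous evolution $(u_\delta,z_\delta)$ such that, along a subsequence, $z_k^\delta\weakto z_\delta$ in $H^1([0,T];H^1(\Om))$ and $\bar u_k^\delta(t),\underline u_k^\delta(t)\to u_\delta(t)$ in $H^1(\Om;\R^2)$ for every $t\in[0,T]$. Moreover,
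\begin{gather}
\int_0^T\|\dot z_\delta\|_{H^1}\di t\le T+M\,,\qquad\sup_{t\in[0,T]}|\partial_z^-\F|(u_\delta(t),z_\delta(t))\le M+\delta\,,\label{e.bounds}\\
\delta\|\dot z_\delta(t)\|_2=|\partial_z^-\F|(u_\delta(t),z_\delta(t))\qquad\text{for a.e.\ }t\in[0,T]\,.\label{e.speed}
\end{gather}
\end{theorem}

\begin{proof}
By Lemma~\ref{l.apriori}, a subsequence of $z_k^\delta$ converges weakly in $H^1([0,T];H^1(\Om))$ to some $z_\delta$. The limit is non-increasing, takes values in $\Z$, and starts at $z_0$. The same lemma gives $\max_i\|z_i-z_{i-1}\|_{H^1}^2\le\tau M(1+M/\delta)\to0$. Hence $\bar z_k^\delta(t)$ and $\underline z_k^\delta(t)$ converge weakly to $z_\delta(t)$ for every $t$. By Lemma~\ref{l.slope}, the displacements converge to $u_\delta(t):=U(t,z_\delta(t))$. The bounds~\eqref{e.bounds} follow from Lemma~\ref{l.apriori} by lower semicontinuity.

Integrating~\eqref{e.discrete} in time gives
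\[
\int_0^T\A(t_k,\bar z_k^\delta)[\dot z_k^\delta]+\tfrac\delta2\|\dot z_k^\delta\|_2^2+\tfrac1{2\delta}\Lambda^2(t_k,\bar z_k^\delta)\di t=0\,.
\]
We take the lower limit, using Lemma~\ref{l.work} for the first term, convexity for the second, and Lemma~\ref{l.slope} with Fatou's lemma for the third. After rearranging, we obtain
\[
\int_0^T\Big(\A(t,z_\delta)[\dot z_\delta]+\Lambda(t,z_\delta)\|\dot z_\delta\|_2\Big)+\tfrac1{2\delta}\Big(\delta\|\dot z_\delta\|_2-\Lambda(t,z_\delta)\Big)^2\di t\le0\,.
\]
Both summands are non-negative, the first by~\eqref{e.slope} since $\dot z_\delta\le0$. So both vanish a.e. This proves~\eqref{e.speed} and
\begin{equation}\label{e.descent}
\A(t,z_\delta)[\dot z_\delta]=-\Lambda(t,z_\delta)\|\dot z_\delta\|_2=-\tfrac\delta2\|\dot z_\delta\|_2^2-\tfrac1{2\delta}\Lambda^2(t,z_\delta)\qquad\text{a.e.\ in }[0,T]\,.
\end{equation}
Lemma~\ref{l.chain} now gives the continuity of $u_\delta$ and the energy balance.
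\end{proof}

To let $\delta\to0$, we introduce the arc length $s_\delta(t):=t+\int_0^t\|\dot z_\delta(r)\|_{H^1}\di r$. By~\eqref{e.bounds} we can fix $S<+\infty$ such that $s_\delta(T)\le S$ for all $\delta$. Let $t_\delta$ be the inverse of $s_\delta$, extended by the value $T$ on $[s_\delta(T),S]$, and set
\[
\tilde u_\delta:=u_\delta\circ t_\delta\,,\qquad\tilde z_\delta:=z_\delta\circ t_\delta\,,\qquad\Lambda_\delta:=\Lambda(t_\delta,\tilde z_\delta)\,.
\]
By construction,
\begin{equation}\label{e.norm}
t_\delta(s_2)-t_\delta(s_1)+\|\tilde z_\delta(s_2)-\tilde z_\delta(s_1)\|_{H^1}\le s_2-s_1\qquad\text{for }0\le s_1\le s_2\le S\,.
\end{equation}
The function $s_\delta$ is absolutely continuous, so it maps null sets to null sets. For a.e.\ $s<s_\delta(T)$ we therefore have $\tilde z_\delta'=\dot z_\delta(t_\delta)t_\delta'$, and \eqref{e.speed}--\eqref{e.descent} hold at $t_\delta(s)$. For $s>s_\delta(T)$ both $t_\delta'$ and $\tilde z_\delta'$ vanish. Hence
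\begin{equation}\label{e.rescaled}
\A(t_\delta,\tilde z_\delta)[\tilde z_\delta']+\Lambda_\delta\|\tilde z_\delta'\|_2=0\,,\qquad\Lambda_\delta\,t_\delta'=\delta\|\tilde z_\delta'\|_2\le\delta\qquad\text{a.e.\ in }[0,S]\,.
\end{equation}

\begin{theorem}\label{t.vanishing}
Assume~\eqref{e.initial}. Every sequence $\delta\to0$ has a subsequence along which $t_\delta\to t$ weakly$^*$ in $W^{1,\infty}(0,S)$, $\tilde z_\delta\to z$ weakly$^*$ in $W^{1,\infty}([0,S];H^1(\Om))$, and $\tilde u_\delta(s)\to u(s)$ in $H^1(\Om;\R^2)$ for every $s\in[0,S]$, where $(t,u,z)$ is a vanishing viscosity evolution.
\end{theorem}

\begin{proof}
By~\eqref{e.norm} we can extract weak$^*$ limits $t$ and $z$. Then $t_\delta(s)\to t(s)$ and $\tilde z_\delta(s)\weakto z(s)$ in $H^1(\Om)$ for every $s$. The endpoint values, the monotonicity of $t$ and $z$, the constraint $z(s)\in\Z$, and~\eqref{e.norm} all pass to the limit. By Lemma~\ref{l.slope}, $\tilde u_\delta(s)\to u(s):=U(t(s),z(s))$, and $u$ is continuous. Thus $(a)$--$(d)$ of Definition~\ref{d.vanishing} hold.

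Let $\Lambda_0:=\Lambda(t,z)$. By Lemma~\ref{l.slope} and~\eqref{e.bounds}, the function $\Lambda_0$ is lower semicontinuous on $[0,S]$, and $\Lambda_0\le\liminf_{\delta\to0}\Lambda_\delta\le M$ pointwise. Dominated convergence gives
\begin{equation}\label{e.dominated}
\int_0^S(\Lambda_0-\Lambda_\delta)_+\di s\to0\,.
\end{equation}
Using first convexity, and then~\eqref{e.dominated} with $\|\tilde z_\delta'\|_2\le1$, we find
\[
\int_0^S\Lambda_0\|z'\|_2\di s\le\liminf_{\delta\to0}\int_0^S\Lambda_0\|\tilde z_\delta'\|_2\di s\le\liminf_{\delta\to0}\int_0^S\Lambda_\delta\|\tilde z_\delta'\|_2\di s\,.
\]
Together with Lemma~\ref{l.work} and~\eqref{e.rescaled}, this shows that
\[
\int_0^S\A(t,z)[z']+\Lambda_0\|z'\|_2\di s\le0\,.
\]
The integrand is non-negative by~\eqref{e.slope}. Hence $\A(t,z)[z']=-\Lambda_0\|z'\|_2$ a.e., and Lemma~\ref{l.chain} gives the energy balance~$(e)$.
\end{proof}

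The same estimates show that the limit is in equilibrium outside its jumps, as in \cite[Proposition~4.4]{Almi}.

\begin{proposition}\label{p.equilibrium}
Let $(t,u,z)$ be as in Theorem~\ref{t.vanishing}, and let $s\in[0,S]$. If $t$ is not constant in any neighborhood of $s$, then $|\partial_z^-\F|(u(s),z(s))=0$.
\end{proposition}

\begin{proof}
By~\eqref{e.rescaled}, \eqref{e.dominated}, and $0\le t_\delta'\le1$,
\[
\int_0^S\Lambda_0\,t'\di s=\lim_{\delta\to0}\int_0^S\Lambda_0\,t_\delta'\di s\le\lim_{\delta\to0}\Big(\delta S+\int_0^S(\Lambda_0-\Lambda_\delta)_+\di s\Big)=0\,.
\]
So $t'=0$ a.e.\ on $\{\Lambda_0>0\}$. This set is open in $[0,S]$ because $\Lambda_0$ is lower semicontinuous, and $t$ is therefore locally constant on it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams, \emph{Traces of potentials arising from translation invariant operators}, Ann. Scuola Norm. Sup. Pisa (3) 25 (1971), 203--217.

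\bibitem{Almi} S.~Almi, \emph{Irreversibility and alternate minimization in phase field fracture: a viscosity approach}, Z. Angew. Math. Phys. 71 (2020). Statement numbers refer to arXiv:1909.12092.

\bibitem{ABN} S.~Almi, S.~Belz, and M.~Negri, \emph{Convergence of discrete and continuous unilateral flows for Ambrosio--Tortorelli energies and application to mechanics}, ESAIM Math. Model. Numer. Anal. 53 (2019), 659--699.

\bibitem{AN} S.~Almi and M.~Negri, \emph{Analysis of staggered evolutions for nonlinear energies in phase field fracture}, Arch. Ration. Mech. Anal. 236 (2020), 189--252.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AT} L.~Ambrosio and V.~M. Tortorelli, \emph{Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math. 43 (1990), 999--1036.

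\bibitem{AMM} H.~Amor, J.-J. Marigo, and C.~Maurini, \emph{Regularized formulation of the variational brittle fracture with unilateral contact: numerical experiments}, J. Mech. Phys. Solids 57 (2009), 1209--1229.

\bibitem{Balder} E.~J. Balder, \emph{An extension of Prohorov's theorem for transition probabilities with applications to infinite-dimensional lower closure problems}, Rend. Circ. Mat. Palermo (2) 34 (1985), 427--447.

\bibitem{BRKM} S.~Boddin, F.~R\"orentrop, D.~Knees, and J.~Mosler, \emph{Approximation of balanced viscosity solutions of a rate-independent damage model by combining alternate minimization with a local minimization algorithm}, arXiv:2211.12940.

\bibitem{BFM} B.~Bourdin, G.~A. Francfort, and J.-J. Marigo, \emph{Numerical experiments in revisited brittle fracture}, J. Mech. Phys. Solids 48 (2000), 797--826.

\bibitem{CCF} A.~Chambolle, S.~Conti, and G.~A. Francfort, \emph{Approximation of a brittle fracture energy with a constraint of non-interpenetration}, Arch. Ration. Mech. Anal. 228 (2018), 867--889.

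\bibitem{CL} V.~Crismale and G.~Lazzaroni, \emph{Viscous approximation of quasistatic evolutions for a coupled elastoplastic-damage model}, Calc. Var. Partial Differential Equations 55 (2016), Art.~17.

\bibitem{EM} M.~A. Efendiev and A.~Mielke, \emph{On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal. 13 (2006), 151--167.

\bibitem{Giacomini} A.~Giacomini, \emph{Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures}, Calc. Var. Partial Differential Equations 22 (2005), 129--172.

\bibitem{Groger} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989), 679--687.

\bibitem{HMW} R.~Herzog, C.~Meyer, and G.~Wachsmuth, \emph{Integrability of displacement and stresses in linear and nonlinear elasticity with mixed boundary conditions}, J. Math. Anal. Appl. 382 (2011), 802--813.

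\bibitem{KN} D.~Knees and M.~Negri, \emph{Convergence of alternate minimization schemes for phase-field fracture and damage}, Math. Models Methods Appl. Sci. 27 (2017), 1743--1794.

\bibitem{KRZ} D.~Knees, R.~Rossi, and C.~Zanini, \emph{A vanishing viscosity approach to a rate-independent damage model}, Math. Models Methods Appl. Sci. 23 (2013), 565--616.

\bibitem{KZ} D.~Knees and C.~Zanini, \emph{Existence of parameterized BV-solutions for rate-independent systems with discontinuous loads}, arXiv:1909.11505.

\bibitem{MN} E.~Maggiorelli and M.~Negri, \emph{Energy release and Griffith's criterion for phase-field fracture}, ESAIM Control Optim. Calc. Var. 32 (2026), Art.~12.

\bibitem{MRS} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{Balanced viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc. 18 (2016), 2107--2165.

\bibitem{MZ} A.~Mielke and S.~Zelik, \emph{On the vanishing-viscosity limit in parabolic systems with rate-independent dissipation terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 67--135.

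\bibitem{Negri} M.~Negri, \emph{A unilateral $L^2$-gradient flow and its quasi-static limit in phase-field fracture by an alternate minimizing movement}, Adv. Calc. Var. 12 (2019), 1--29.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
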